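\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\var}{\operatorname{var}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the risk bounds for service time estimation\\
in infinite-server queues with nonstationary Poisson input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Goldenshluger and Koops bounded the risk of a Laplace deconvolution estimator of the service time distribution in the $M_t/G/\infty$ queue. We give a short proof of their theorem. The estimator is written as a compound Poisson sum with one term per customer, and a single estimate of a contour integral shows that the terms are bounded and vanish after a finite time. The proof needs neither the covariance function of the queue nor a moment condition, and it works on a fixed observation interval. Adding Plancherel's identity gives their two theorems on the expected service time, as well as a faster rate for the distribution function.
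\end{abstract}

\section{Introduction}

Service systems are often monitored through counts: one knows how many customers are present, but not which departure belongs to which arrival. Goldenshluger and Koops \cite{GK} showed how to recover the service time distribution from such data when the arrival rate is a known function of time. This paper simplifies the proof of their main theorem. Numbered results of \cite{GK} are quoted from its arXiv version.

\paragraph{The queue and the statistical problem}
In the $M_t/G/\infty$ queue, customers arrive in a Poisson stream with rate $\lambda(t)$ and stay for independent times with distribution $G$. The data are $n$ independent paths of the queue length $X(t)$ on $[0,T]$. The estimator of $G(x_0)$ in \cite{GK} integrates these paths against a deconvolution kernel $L_h$ with bandwidth $h$. The main theorem \cite[Theorem~2]{GK} bounds its risk by a multiple of $n^{-\beta/(2\beta+2\gamma+1)}$, with explicit dependence on the model parameters. Here $\beta$ is the smoothness of $G$, and $\gamma$ measures the decay of the Laplace transform of $\lambda$.

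The original proof, the only one we know of, derives the covariance of $X$ from a joint moment generating function and bounds its integrals. It then estimates the tail of $L_h$ beyond $T$, using an incomplete gamma inequality, and several weighted $L^2$ norms of $L_h$. Exponential, bounded and polynomial arrival rates each require their own choice of contour.

\paragraph{Contribution of this paper}
We estimate a primitive $\Phi_h$ of $L_h$ instead. Each customer contributes to the estimator the increment of $\Phi_h$ between arrival and departure. One bound, valid on every admissible contour, shows that $\Phi_h$ vanishes on $[h,\infty)$ and is $O(h^{-\gamma})$ on bounded sets. The first fact removes the truncation error. The second makes the standard deviation $O(h^{-\gamma}n^{-1/2})$, which is smaller by a factor $\sqrt h$ than the theorem requires. The constants in the variance therefore play no role in the limit, and all arrival rates are treated together.

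The complete proof consists of Lemmas~\ref{lem:sum} and~\ref{lem:kernel} and Section~\ref{sec:proof-main}. It concerns the same estimator, bandwidth and normalization as in \cite{GK}, and uses no result of that paper.

\paragraph{Related literature}
The estimators, the assumptions, identity \eqref{eq:inverse} and the bias calculations come from \cite{GK}. For the stationary queue see \cite{Bingham,Brown,G16,G18}; in particular, \cite{Brown,G18} work with arrival and departure epochs. Viewing the customers as a marked Poisson process is classical \cite{EMW,Kingman}, and \cite{GK} does so to obtain the moment generating function. Locating a support by moving a contour to infinity is the Paley--Wiener argument \cite{PW}. The causality of Laplace deconvolution is stressed in \cite{APR}, and one-sided deconvolution kernels appear in \cite{BG}. Our contribution is to apply these tools to $\Phi_h$, customer by customer.

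\paragraph{Outline}
Section~\ref{sec:queue} computes two moments of a linear statistic of the queue, and Section~\ref{sec:setting} fixes the setting. The results for $G(x_0)$ and for the expected service time are stated in Sections~\ref{sec:G} and~\ref{sec:mean} and proved in Section~\ref{sec:proofs}. The appendix gives a quick derivation of the generating function formula of \cite{GK}, which is not used elsewhere.

\section{Linear statistics of the queue--length process}\label{sec:queue}

Let $\{\tau_j\}$ be a Poisson process on $[0,\infty)$ with locally integrable intensity $\lambda$. Let $S,S_1,S_2,\ldots$ be independent positive random variables with distribution function $G$, independent of $\{\tau_j\}$. Put $\bar G=1-G$ and
\[
X(t)=\sum_j \mathbf 1\{\tau_j\le t<\tau_j+S_j\},\qquad t\ge0 .
\]

\begin{lemma}\label{lem:sum}
Let $f$ be a continuous real function on $[0,\infty)$ that vanishes on $[B,\infty)$. If $T\ge B$, then $Z=\int_0^T f(t)X(t)\rd t$ satisfies
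\begin{align}
\bE_G Z&=\int_0^\infty \bar G(y)\int_0^\infty f(y+u)\lambda(u)\rd u\rd y, \label{eq:mean}\\
\var_G Z&=\int_0^B \bE_G\Big(\int_u^{u+S}f(t)\rd t\Big)^2\lambda(u)\rd u. \label{eq:var}
\end{align}
\end{lemma}

\begin{proof}
We have $Z=\sum_{\tau_j\le B}\int_{\tau_j}^{\tau_j+S_j}f(t)\rd t$. The number of terms is Poisson with mean $\Lambda=\int_0^B\lambda(u)\rd u$. Given this number, the terms taken in random order are independent copies of the bounded variable $\xi=\int_U^{U+S}f(t)\rd t$, where $U$ has density $\lambda/\Lambda$ on $[0,B]$ and is independent of $S$. Such a compound Poisson sum has mean $\Lambda\bE_G\xi$ and variance $\Lambda\bE_G\xi^2$. This gives \eqref{eq:var}. It also gives \eqref{eq:mean}, because $\bE_G\int_u^{u+S}f(t)\rd t=\int_0^\infty f(y+u)\bar G(y)\rd y$.
\end{proof}

\section{Estimation problems, notation and assumptions}\label{sec:setting}

\subsection{The estimation problems}

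We observe independent copies $X_1,\ldots,X_n$ of $X$ on $[0,T]$. The targets are $G(x_0)$, for a fixed $x_0>0$, and $\mu_G=\bE_GS$. The risks over a class $\sG$ of distributions are
\[
\cR_{x_0}[\tilde G;\sG]=\sup_{G\in\sG}\big[\bE_G|\tilde G(x_0)-G(x_0)|^2\big]^{1/2},\qquad
\cR[\tilde\mu;\sG]=\sup_{G\in\sG}\big[\bE_G|\tilde\mu-\mu_G|^2\big]^{1/2}.
\]

\begin{definition}
Fix $A,\beta,d,M>0$, and let $\ell$ be the largest integer strictly below $\beta$. The class $\sH_{\beta,x_0}(A)$ consists of the service time distributions that have $\ell$ continuous derivatives on $(x_0-d,x_0+d)$ and satisfy $|G^{(\ell)}(x)-G^{(\ell)}(x')|\le A|x-x'|^{\beta-\ell}$ there. The class $\sG(M)$ consists of those with $\max\{\bE_GS,\bE_GS^2\}\le M$.
\end{definition}

\subsection{Notation and assumptions}

We write $\widehat f(z)=\int_{\bR} e^{-zt}f(t)\rd t$, with $\lambda=0$ on $(-\infty,0)$. The symbol $\int_{(s)}$ denotes integration upwards along the line $\re z=s$. Let $\sigma_\lambda\ge0$ be the abscissa of convergence of $\widehat\lambda$. The following two assumptions are those of \cite{GK}.

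\begin{assumption}\label{as:1}
For some $\lambda_0>0$ and all $t\ge0$, one of the following holds:
\begin{itemize}
\item[(a)] $\sigma_\lambda>0$ and $\lambda(t)\le\lambda_0e^{\sigma_\lambda t}$;
\item[(b)] $\sigma_\lambda=0$ and $\lambda(t)\le\lambda_0(a_1+a_2t^p)$, where $p\ge0$, $a_1\ge0$, $a_2>0$, $\max\{a_1,a_2\}=1$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{as:2}
For some $k_0>0$ and $\gamma\ge0$, we have $|\widehat\lambda(z)|\ge\lambda_0k_0|z-\sigma_\lambda|^{-\gamma}$ whenever $\re z>\sigma_\lambda$.
\end{assumption}

Both assumptions are in force from now on. Assumption~\ref{as:1} gives $\widehat\lambda(\sigma)=O(1/\sigma)$ as $\sigma\to+\infty$, so necessarily $\gamma\ge1$. Put $W(x)=e^{2\sigma_\lambda x}$ in case (a) and $W(x)=a_1+a_2x^p$ in case (b). In both cases
\begin{equation}\label{eq:W}
e^{2\sigma_\lambda(x-u)}\lambda(u)\le\lambda_0W(x),\qquad 0\le u\le x.
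\end{equation}
Limits are taken as $\lambda_0n\to\infty$, with all other parameters of the model fixed. This covers both $n\to\infty$ and the heavy traffic regime $\lambda_0\to\infty$.

\section{Estimation of the service time distribution}\label{sec:G}

\subsection{The estimator and its kernel}

Let $K$ be a real function supported on $[0,1]$, and put $K_h(t)=h^{-1}K(t/h)$ for $h>0$. We use two conditions.
\begin{itemize}
\item[(K1)] $\int_0^1K(t)\rd t=1$, and $\int_0^1t^kK(t)\rd t=0$ for $1\le k\le m$, where $m\ge\ell$.
\item[(K2)] $K\in C^r(\bR)$ for an integer $r>\gamma+1$, and $|K^{(j)}|\le C_K$ for $0\le j\le r$.
\end{itemize}
For $\sigma>\sigma_\lambda$ define
\begin{equation}\label{eq:kernels}
L_h(t)=\frac1{2\pi i}\int_{(-\sigma)}\frac{\widehat K(zh)}{\widehat\lambda(-z)}\,e^{zt}\rd z,\qquad
\Phi_h(t)=\frac1{2\pi i}\int_{(-\sigma)}\frac{\widehat K(zh)}{z\,\widehat\lambda(-z)}\,e^{zt}\rd z .
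\end{equation}
The estimator of \cite{GK} is
\[
\tilde G_h(x_0)=1-\frac1n\sum_{k=1}^n\int_0^TL_h(t-x_0)X_k(t)\rd t .
\]

\begin{lemma}\label{lem:kernel}
Assume {\rm(K2)} and put $D_h=C_K/(k_0\lambda_0h^\gamma)$. The functions \eqref{eq:kernels} are real, continuous and independent of $\sigma$, and $\Phi_h'=L_h$. Both vanish on $[h,\infty)$, and for all real $t$ and $y$,
\begin{gather}
|\Phi_h(t)|\le D_h\,e^{\sigma_\lambda(h-t)},\label{eq:sup}\\
\int_0^\infty L_h(y+u)\lambda(u)\rd u=K_h(y).\label{eq:inverse}
\end{gather}
\end{lemma}

\begin{proof}
Integration by parts gives $|\zeta^j\widehat K(\zeta)|\le C_Ke^{|\re\zeta|}$ for $0\le j\le r$. Put $q=r-\gamma+1>2$. Taking $j=0$ for $|\zeta|\le1$ (recall that $\gamma\ge1$) and $j=r$ for $|\zeta|>1$, we get
\[
|\zeta|^{\gamma-1}|\widehat K(\zeta)|\le C_Ke^{|\re\zeta|}\min\{1,|\zeta|^{-q}\}.
\]
Let $z=-\sigma+i\omega$ with $\sigma>\sigma_\lambda$. Since $|z+\sigma_\lambda|\le|z|$, Assumption~\ref{as:2} gives $|\widehat\lambda(-z)|\ge\lambda_0k_0|z|^{-\gamma}$. With $\zeta=zh$ we obtain
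\begin{equation}\label{eq:F}
\bigg|\frac{\widehat K(zh)}{z\,\widehat\lambda(-z)}\bigg|\le D_h\,e^{\sigma h}\,h\min\{1,|\omega h|^{-q}\}.
\end{equation}
Thus both integrands in \eqref{eq:kernels} are analytic in $\re z<-\sigma_\lambda$ and are $O(|\omega|^{1-q})$, locally uniformly in $\sigma$ and $t$. So the integrals converge absolutely, are continuous in $t$, and satisfy $\Phi_h'=L_h$. They are independent of $\sigma$ by Cauchy's theorem, and real by conjugate symmetry.

Because $\int_\bR h\min\{1,|\omega h|^{-q}\}\rd\omega\le4<2\pi$, inequality \eqref{eq:F} yields
\[
|\Phi_h(t)|\le D_h\,e^{\sigma(h-t)}\qquad\text{for every }\sigma>\sigma_\lambda .
\]
Letting $\sigma\downarrow\sigma_\lambda$ proves \eqref{eq:sup}. Letting $\sigma\to\infty$ shows that $\Phi_h$, and hence $L_h$, vanishes for $t>h$, and by continuity at $t=h$.

Finally, $\int_0^\infty e^{zu}\lambda(u)\rd u=\widehat\lambda(-z)$ converges absolutely. By Fubini's theorem the left side of \eqref{eq:inverse} equals $\frac1{2\pi i}\int_{(-\sigma)}\widehat K(zh)e^{zy}\rd z$, which is $K_h(y)$ by Laplace inversion.
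\end{proof}

\subsection{Upper bound on the risk}

\begin{theorem}\label{th:main}
Let Assumptions~\ref{as:1} and~\ref{as:2} and conditions {\rm(K1)}, {\rm(K2)} hold.

{\rm(i)} If $0<h<d$ and $T\ge B:=x_0+h$, then
\begin{equation}\label{eq:risk}
\cR_{x_0}[\tilde G_h;\sH_{\beta,x_0}(A)]\le C_KAh^\beta+\frac{2C_K}{k_0h^\gamma}\bigg(\frac{B\,W(B)}{\lambda_0n}\bigg)^{1/2}.
\end{equation}

{\rm(ii)} Let $\varkappa=\sigma_\lambda^{-1}e^{2\sigma_\lambda x_0}$ in case {\rm(a)} and $\varkappa=a_1+a_2x_0^p$ in case {\rm(b)}. Put
\[
h_*=\bigg(\frac{M\varkappa}{A^2\lambda_0n}\bigg)^{\frac1{2\beta+2\gamma+1}},\qquad
\varphi_n=A^{\frac{2\gamma+1}{2\beta+2\gamma+1}}\bigg(\frac{M\varkappa}{\lambda_0n}\bigg)^{\frac\beta{2\beta+2\gamma+1}} .
\]
If $\liminf T>x_0$, then
\[
\limsup_{\lambda_0n\to\infty}\ \varphi_n^{-1}\,\cR_{x_0}[\tilde G_{h_*};\sH_{\beta,x_0}(A)]\le C_K .
\]
\end{theorem}

\begin{remark}
Part (ii) contains \cite[Theorem~2]{GK}. That theorem takes the risk over the smaller class $\sH_{\beta,x_0}(A)\cap\sG(M)$, and requires $m\ge\ell+1$ and $T/\ln(\lambda_0n)\to\infty$. Our limiting constant depends only on the kernel. The kernel is regarded as fixed in \cite{GK} too, where the same factor $C_K$ enters the bias bound and is absorbed into the final constant.
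\end{remark}

\begin{remark}
A delayed rate $\lambda(\cdot-a)$, $a>0$, as in \cite[Example~1]{GK}, has transform $e^{-az}\widehat\lambda(z)$ and violates Assumption~\ref{as:2} for large $\re z$. It is covered nevertheless: the delay translates both $X$ and $L_h$ by $a$, so the theorem applies with $T-a$ in place of $T$.
\end{remark}

The bound \eqref{eq:risk} is deliberately crude. The following refinement is not needed for Theorem~\ref{th:main}.

\begin{proposition}\label{prop:fast}
Inequality \eqref{eq:risk} remains true with $h\,W(B)$ in place of $B\,W(B)$. In particular, for $h\asymp(\lambda_0n)^{-1/(2\beta+2\gamma-1)}$ the risk is $O\big((\lambda_0n)^{-\beta/(2\beta+2\gamma-1)}\big)$.
\end{proposition}

For bounded arrival rates (case (b) with $p=0$) the refined bound does not depend on $x_0$. We make no claim of minimax optimality.

\section{Estimation of the expected service time}\label{sec:mean}

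\subsection{The estimator}

In this section $h=1/4$, and $K$ is the probability density on $(0,1)$ proportional to $e^{-1/(t(1-t))}$. It satisfies (K2) with $r$ the least integer above $\gamma+1$, so $C_K$ depends only on $\gamma$. For $b>1/4$, the cutoff function and the kernel of \cite{GK} are
\[
\psi_b(t)=\int_{-h}^bK_h(t-x)\rd x,\qquad
J_b(t)=\frac1{2\pi i}\int_{(-\sigma)}\frac{\widehat\psi_b(z)}{\widehat\lambda(-z)}\,e^{zt}\rd z,\quad \sigma>\sigma_\lambda .
\]
Note that $0\le\psi_b\le1$ and that $\psi_b=1$ on $[0,b]$. The estimator is
\[
\tilde\mu_b=\frac1n\sum_{k=1}^n\int_0^TJ_b(t)X_k(t)\rd t .
\]

\subsection{Upper bounds on the risk}

\begin{theorem}\label{th:mean}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold, and put $C=2^{2\gamma-1}C_K/k_0$. If $T\ge B:=b+1/4$, then
\begin{equation}\label{eq:risk-mean}
\cR[\tilde\mu_b;\sG(M)]\le\frac M{2b}+C\bigg(\frac{M\,W(B)}{\lambda_0n}\bigg)^{1/2}.
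\end{equation}
Consequently, the following bounds hold, provided that eventually $T\ge b_*+1/4$.
\begin{itemize}
\item[(a)] In case {\rm(a)}, let $\rho_n=\frac1{2\sigma_\lambda}\ln(\sigma_\lambda^{1-2\gamma}M\lambda_0n)$ and $b_*=\rho_n-\frac3{2\sigma_\lambda}\ln\rho_n-\frac14$. Then
\[
\cR[\tilde\mu_{b_*};\sG(M)]\le(1+o(1))\,\frac{M\sigma_\lambda}{\ln(\sigma_\lambda^{1-2\gamma}M\lambda_0n)} .
\]
\item[(b)] In case {\rm(b)}, let $b_*=(M\lambda_0n)^{1/(p+2)}$. Then
\[
\cR[\tilde\mu_{b_*};\sG(M)]\le\big(\tfrac12+\sqrt2\,C+o(1)\big)\,M^{\frac{p+1}{p+2}}(\lambda_0n)^{-\frac1{p+2}} .
\]
\end{itemize}
\end{theorem}

\begin{remark}
These are \cite[Theorems~3 and~4]{GK}, under weaker conditions on $T$. The first of those theorems is printed with the logarithm in the numerator, evidently a misprint. Part (a) implies the printed statement and gives the intended logarithmic rate.
\end{remark}

\section{Proofs}\label{sec:proofs}

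\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof-main}

By Lemma~\ref{lem:kernel}, the function $f(t)=L_h(t-x_0)$ is continuous and vanishes on $[B,\infty)$. Hence Lemma~\ref{lem:sum} applies, and $1-\tilde G_h(x_0)$ is an average of $n$ independent copies of $Z$.

\medskip
$1^0$. \emph{Bias.} By \eqref{eq:mean}, \eqref{eq:inverse} and $\int K=1$,
\[
\bE_G\tilde G_h(x_0)=1-\int_0^\infty K_h(y-x_0)\bar G(y)\rd y=\int_0^1K(v)G(x_0+vh)\rd v .
\]
For $0\le v\le1$, the value $G(x_0+vh)$ differs from the Taylor polynomial of degree $\ell$ at $x_0$ by at most $Ah^\beta$. By (K1), this polynomial integrates against $K$ to $G(x_0)$. So the bias is at most $C_KAh^\beta$ in absolute value.

\medskip
$2^0$. \emph{Variance.} By \eqref{eq:sup}, a customer arriving at time $u$ contributes
\[
\Big|\int_u^{u+S}f(t)\rd t\Big|=|\Phi_h(u+S-x_0)-\Phi_h(u-x_0)|\le2D_h\,e^{\sigma_\lambda(B-u)} .
\]
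Therefore \eqref{eq:var} and \eqref{eq:W} give $\var_GZ\le4D_h^2\lambda_0B\,W(B)$. Dividing by $n$, and adding the standard deviation to the bias bound, we obtain \eqref{eq:risk}.

\medskip
$3^0$. \emph{The bandwidth $h_*$.} Since $h_*\to0$, part (i) eventually applies with $h=h_*$. By definition, $Ah_*^\beta=\varphi_n$ and $h_*^{-2\gamma}(\lambda_0n)^{-1}=\varphi_n^2h_*/(M\varkappa)$. Thus \eqref{eq:risk} reads
\[
\varphi_n^{-1}\cR_{x_0}[\tilde G_{h_*};\sH_{\beta,x_0}(A)]\le C_K+\frac{2C_K}{k_0}\bigg(\frac{B\,W(B)}{M\varkappa}\bigg)^{1/2}\sqrt{h_*}\,.
\]
The last term tends to zero because $B=x_0+h_*$ stays bounded. \qed

\subsection{An auxiliary bound}

The remaining two results use an $L^2$ version of \eqref{eq:sup}.

\begin{lemma}\label{lem:L2}
Assume {\rm(K2)}. For all $x,y\ge0$,
\[
\int_0^\infty\Phi_h^2(u+y-x)\lambda(u)\rd u\le\lambda_0hD_h^2\,W(x+h).
\]
\end{lemma}

\begin{proof}
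By \eqref{eq:kernels}, Plancherel's identity and \eqref{eq:F}, we have $\int_\bR e^{2\sigma(t-h)}\Phi_h^2(t)\rd t\le hD_h^2$ for $\sigma>\sigma_\lambda$. Fatou's lemma extends this to $\sigma=\sigma_\lambda$. The integrand in the lemma vanishes unless $u\le x+h$. For such $u$, put $t=u+y-x$. Then \eqref{eq:W} gives $\lambda(u)\le\lambda_0W(x+h)e^{2\sigma_\lambda(t-h)}$, and the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fast}}

In step $2^0$ above, bound the squared contribution of a customer by $2\Phi_h^2(u+S-x_0)+2\Phi_h^2(u-x_0)$. Conditionally on $S$, apply Lemma~\ref{lem:L2} with $x=x_0$, once with $y=S$ and once with $y=0$. Then \eqref{eq:var} gives $\var_GZ\le4D_h^2\lambda_0h\,W(B)$. \qed

\subsection{Proof of Theorem~\ref{th:mean}}

Since $\widehat\psi_b(z)=\widehat K(zh)(e^{zh}-e^{-zb})/z$, we have
\[
J_b(t)=\Phi_h(t+h)-\Phi_h(t-b)=\int_{-h}^bL_h(t-x)\rd x .
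\]
For $t\ge0$ this equals $-\Phi_h(t-b)$, which vanishes on $[B,\infty)$. So Lemma~\ref{lem:sum} applies with $f=J_b$.

\medskip
$1^0$. \emph{Bias.} Integrating \eqref{eq:inverse} gives $\int_0^\infty J_b(y+u)\lambda(u)\rd u=\psi_b(y)$. By \eqref{eq:mean}, therefore, $\bE_G\tilde\mu_b=\int_0^\infty\psi_b(y)\bar G(y)\rd y$, and
\[
|\bE_G\tilde\mu_b-\mu_G|\le\int_b^\infty\bar G(y)\rd y\le\frac1b\int_0^\infty y\bar G(y)\rd y\le\frac M{2b}.
\]

\medskip
$2^0$. \emph{Variance.} By \eqref{eq:var}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:L2},
\[
n\var_G\tilde\mu_b\le\bE_G\bigg[S\int_0^S\!\!\int_0^\infty\Phi_h^2(u+y-b)\lambda(u)\rd u\rd y\bigg]\le M\lambda_0hD_h^2\,W(B).
\]
With $h=1/4$, the two steps give \eqref{eq:risk-mean}.

\medskip
$3^0$. \emph{The choice $b=b_*$.} In case (a), $b_*\sim\rho_n$ and $W(B)=\sigma_\lambda^{1-2\gamma}M\lambda_0n\,\rho_n^{-3}$. The first term of \eqref{eq:risk-mean} is then asymptotic to $M/(2\rho_n)$, and the second is $O(\rho_n^{-3/2})$. In case (b), $W(B)\le(2+o(1))b_*^p$ and $\lambda_0n=b_*^{p+2}/M$. The right side of \eqref{eq:risk-mean} is then at most $(\frac12+\sqrt2\,C+o(1))M/b_*$. \qed

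\appendix
\section{The joint moment generating function}

Summing over customers also gives \cite[Theorem~1]{GK} directly. Allow arrivals on all of $\bR$, and assume that $H(t)=\int_{-\infty}^t\bar G(t-u)\lambda(u)\rd u$ is finite for every $t$. Fix $-\infty=t_0<t_1<\dots<t_N$, and put
\[
I_k=\mathbf 1\{u\le t_k<u+S\},\qquad H_{jk}=\int_{t_j}^{t_{j+1}}\bar G(t_{k+1}-u)\lambda(u)\rd u,\quad 0\le j\le k<N.
\]
The sum $\sum_i\theta_iX(t_i)$ is compound Poisson, so the logarithm of its exponential moment is $\int_\bR\bE_G[e^{\sum_i\theta_iI_i}-1]\lambda(u)\rd u$. Telescoping gives
\[
e^{\sum_i\theta_iI_i}-1=\sum_{k=0}^{N-1}(e^{\theta_{k+1}}-1)\,I_{k+1}\,e^{\theta_1I_1+\dots+\theta_kI_k}.
\]
If $I_{k+1}=1$ and $t_j<u\le t_{j+1}$, the last factor is $e^{\theta_{j+1}+\dots+\theta_k}$. Integrating, and using $\sum_{j=0}^kH_{jk}=H(t_{k+1})$, we arrive at the formula of \cite{GK}:
\[
\ln\bE_Ge^{\sum_i\theta_iX(t_i)}=\sum_{k=0}^{N-1}(e^{\theta_{k+1}}-1)\Big[H(t_{k+1})+\sum_{j=0}^{k-1}\big(e^{\theta_{j+1}+\dots+\theta_k}-1\big)H_{jk}\Big].
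\]

\end{document}
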